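# Isocategorical Affine Group Schemes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and the Main Results

**1.** An affine group scheme $G$ over an algebraically closed field can be reconstructed from the category $\mathrm{Rep}(G)$ of its finite dimensional representations, given the tensor product and its symmetry [DM, Wi]. Etingof and Gelaki [EG1] asked how much of $G$ is remembered when the symmetry is forgotten.

**Definition 1.1.** Affine group schemes $G,H$ over a field $k$ are *isocategorical* if there is a $k$-linear tensor equivalence $\mathrm{Rep}(G)\to \mathrm{Rep}(H)$, not required to respect the symmetries. We call $G$ *categorically rigid* if this forces $H\cong G$.

For finite groups over $\mathbb C$, the groups isocategorical to $G$ were classified in [EG1]; see also Davydov [Da] and Izumi–Kosaki [IK]. An extension to proalgebraic groups over $\mathbb C$ is announced in [EG1] without details. Galindo [Ga] treated finite groups over arbitrary fields, and Gelaki [Ge] studied finite group schemes over algebraically closed fields. Neshveyev and Tuset [NT] treated separable compact groups, and proved that connected compact groups are rigid.

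In this paper we solve the classification problem for all affine group schemes over all fields. The results just cited suggest that a connected group should always be rigid. In characteristic $2$ this fails, even for simple algebraic groups.

**Theorem 1.2.** *Let $k$ be a field of characteristic $2$.*

1. *Let $V$ be a symplectic space of dimension $2n\ge 2$, and let $N\cong\alpha_2^{2n}$ be the Frobenius kernel of the vector group $V^*$. Then $\mathrm{SO}_{2n+1}$ is isocategorical to the nonreduced group scheme $\mathrm{Sp}(V)\ltimes N$.*
2. *There are isocategorical group schemes of order $8$ which are not isomorphic even as schemes.*
3. *There are nonisomorphic isocategorical smooth connected unipotent groups of dimension $6$.*

In [Ge, Section 7], new group schemes are built from $G$ by changing the multiplication by a $2$-cocycle. It is concluded there (we refer to the arXiv version) that isocategorical finite group schemes are isomorphic as schemes. Part 2 shows that this needs correction in characteristic $2$. Accordingly, we work with extensions that need not have a section.

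**2.** To state the classification we need some notation. For a commutative $k$-algebra $S$, let $S[G]:=\mathrm{Hom}_k(\mathcal O(G),S)$, with the convolution product. This algebra has a coproduct $\Delta:S[G]\to S[G\times G]$ and a counit $\varepsilon$, and $G(S)$ is its set of grouplike elements. A *twist* for $G$ over $S$ is an invertible $J\in S[G\times G]$ such that
$$(\Delta\otimes 1)(J)\,J_{12}=(1\otimes\Delta)(J)\,J_{23},\qquad (\varepsilon\otimes 1)(J)=(1\otimes\varepsilon)(J)=1. \tag{1}$$
We put $R^J:=JJ_{21}^{-1}$. A *bicharacter* for $G$ is an invertible $R$ with
$$(\Delta\otimes1)(R)=R_{13}R_{23},\qquad (1\otimes\Delta)(R)=R_{12}R_{13}.$$
Twists and bicharacters are over $k$ unless stated otherwise.

Let $k$ be algebraically closed, let $A$ be a normal commutative closed subgroup scheme of $G$, and put $K:=G/A$. Let $R$ be a $G$-invariant bicharacter for $A$ which is *nondegenerate* as a bilinear form on $\mathcal O(A)$. Assume that $R$ is *alternating*, meaning that $R=ff_{21}^{-1}$ for some invertible $f\in k[A\times A]$. For finite $A$, a nondegenerate bicharacter is just an isomorphism $A^\vee\to A$, where $A^\vee$ is the Cartier dual.

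By Lemma 2.5 below, $R=R^J$ for some twist $J$ for $A$. Write $dz:=\Delta(z)(z\otimes z)^{-1}$, and set
$$E_J(S):=\{(z,\kappa)\in S[A]^\times\times K(S)\ :\ dz=J/\kappa(J)\},\qquad (z,\kappa)(z',\kappa'):=(z\,\kappa(z'),\kappa\kappa').$$
We will see that $E_J$ is an affine group scheme, and an extension of $K$ by $A$. Let $G_R$ be the Baer sum of the extensions $E_J$ and $G$:
$$G_R:=(E_J\times_K G)/\{((a,1),a^{-1}):a\in A\}.$$
Up to isomorphism it does not depend on $J$. For a finite group over $\mathbb C$ it is the group $G_b$ of [EG1].

**Theorem 1.3.** *Let $G$ be any affine group scheme over an algebraically closed field $k$.*

1. *Each $G_R$ is isocategorical to $G$.*
2. *Each affine group scheme isocategorical to $G$ is isomorphic to some $G_R$.*
3. *In part 2 one can take $A$ diagonalizable if $\operatorname{char}k\ne2$. If $G$ is of finite type, one can take $A$ finite, of order a power of $2$, in any characteristic.*

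Theorem 6.1 extends parts 1 and 2 to an arbitrary field.

**3.** The classification gives sharp rigidity results.

**Theorem 1.4.** *Let $k$ be algebraically closed, and let $H$ be isocategorical to $G$.*

1. *If $\operatorname{char}k\neq 2$, then $H^0\cong G^0$. Thus every connected affine group scheme is categorically rigid.*
2. *If $\operatorname{char}k=2$ and $G$ is of finite type, then the abstract groups $G(k)$ and $H(k)$ are isomorphic.*
3. *Let $\operatorname{char}k=2$ and let $G$ be connected reductive. Write $G=G_0\times\prod_{i=1}^r\mathrm{SO}_{2n_i+1}$ with $n_i\ge1$, where $G_0$ has no direct factor of this form. The possible $H$ are exactly the groups obtained by replacing some of the factors $\mathrm{SO}_{2n_i+1}$ by $\mathrm{Sp}_{2n_i}\ltimes\alpha_2^{2n_i}$. Thus $G$ is categorically rigid if and only if $r=0$.*
4. *A nonrigid finite group scheme of order $n$ exists if and only if $64\mid n$ when $\operatorname{char}k\ne2$, and if and only if $8\mid n$ when $\operatorname{char}k=2$.*

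In particular, nonisomorphic isocategorical finite groups of order $n$ over $\mathbb C$ exist exactly when $64\mid n$. Rigidity was known for $4\nmid n$ [EG1, Corollary 1.4] and for $n<64$ [GM]. An example of order $64$ is due to Izumi and Kosaki [IK], and Sato [Sa] has found all examples of that order.

Section 2 develops what we need about twists. Theorems 1.3, 1.2 and 1.4 are proved in Sections 3, 4 and 5, respectively. Section 6 deals with arbitrary fields. Two ideas in Section 3 come from [EG1]: passing to the support of the $R$-matrix, and using square roots to remove the inessential part of $R$.

## 2. Twists

Subgroups are closed subgroup schemes, and "locally" means after a faithfully flat extension of $S$. We use the basic structure theory of affine group schemes [Wa] freely. We also use the following result of Deligne, in the form given in [Wi, Theorem 1.1 and Corollary 1.2].

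**(T)** *Over an algebraically closed field, every torsor under an affine group scheme has a rational point. Hence any two symmetric fiber functors from $\mathrm{Rep}(G)$ to vector spaces are isomorphic.*

### 2.1. Twists and Fiber Functors

Let $k$ be any field, and let $\omega_0$ be the forgetful functor on $\mathrm{Rep}(G)$. Then $S[G]$ is the algebra of endomorphisms of $S\otimes\omega_0$.

**Lemma 2.1.**

1. *An exact linear functor $\omega:\mathrm{Rep}(G)\to\mathrm{Vec}$ which preserves dimensions is isomorphic to $\omega_0$ as a linear functor.*
2. *Every tensor equivalence $\mathrm{Rep}(G)\to\mathrm{Rep}(H)$ preserves dimensions.*

**Proof.** 1. We have $\omega(W^*)\cong\mathrm{Hom}_G(W,M)$ for an injective $\mathcal O(G)$-comodule $M$. An injective comodule is determined by its socle. The socle is determined by the numbers $\dim\mathrm{Hom}_G(L,M)=\dim L$, for $L$ simple. So $M$ is the same for $\omega$ and $\omega_0$.

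2. We use the growth of tensor powers (cf. [CEO, Section 4]). Let $d=\dim W$. The image of $k[G]$ in $\mathrm{End}(W)^{\otimes n}$ consists of symmetric tensors, so it has dimension at most $(n+1)^{d^2}$. The same bound then holds for each composition factor of $W^{\otimes n}$. Therefore
$$d^n(n+1)^{-d^2}\le\mathrm{length}(W^{\otimes n})\le d^n,$$
and $d=\lim_n\mathrm{length}(W^{\otimes n})^{1/n}$. ∎

A twist $J$ is the same as a normalized tensor structure on $\omega_0$. Denote the resulting tensor functor by $\omega_J$. For twists $J,J'$ over $S$, let $\mathrm{Iso}_G(J,J')$ be the functor of invertible solutions $x\in S'[G]$, for $S$-algebras $S'$, of
$$\Delta(x)J'=J(x\otimes x). \tag{2}$$
These are the isomorphisms $\omega_{J'}\to\omega_J$. Put $G^J:=\mathrm{Iso}_G(J,J)$.

Call $R\in k[G\times G]$ *invariant* if it acts on all $W\otimes W'$ by $G$-endomorphisms. Then $R$ commutes with $\Delta(S[G])$ for every $S$.

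**Lemma 2.2.** *Let $R$ be invariant, and let $J,J'$ be twists over $S$ with $R^J=R^{J'}=R$. Then $\mathrm{Iso}_G(J,J')$ is an affine scheme, faithfully flat over $S$. If $S=k$ is algebraically closed, it has a $k$-point, and $G^J\cong G^{J'}$.*

**Proof.** In Sweedler's notation, give $S\otimes\mathcal O(G)$ the product
$$a*b:=J^{-1}(a_1,b_1)\,a_2b_2\,J'(a_3,b_3). \tag{3}$$
It is dual to the coproduct $x\mapsto J^{-1}\Delta(x)J'$. By (1) it is associative with unit $1$. It is commutative because
$$J_{21}^{-1}\Delta(x)J'_{21}=J^{-1}R\,\Delta(x)R^{-1}J'=J^{-1}\Delta(x)J'.$$
The points of this algebra are the solutions of (2) with $\varepsilon(x)=1$. Such a solution is a morphism of tensor functors on a rigid category, so it is automatically invertible. Thus the algebra represents $\mathrm{Iso}_G(J,J')$, and it is a free $S$-module of positive rank.

For $S=k$ algebraically closed, the $G^{J'}$-torsor $\mathrm{Iso}_G(J,J')$ has a $k$-point by (T). Conjugation by this point maps $G^{J'}$ onto $G^J$. ∎

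Let $P$ denote the flip of two tensor factors.

**Lemma 2.3.**

1. *If $J$ is a twist and $R^J$ is invariant, then $R^J\circ P$ is a symmetry of $\mathrm{Rep}(G)$. With this symmetry, $\mathrm{Rep}(G)$ is equivalent to $\mathrm{Rep}(G^J)$ as a symmetric tensor category.*
2. *Let $\Phi:\mathrm{Rep}(G)\to\mathrm{Rep}(H)$ be a tensor equivalence. There is a twist $F$ for $G$ such that $H\cong G^F$ and the symmetry of $\mathrm{Rep}(H)$ pulls back to $R^F\circ P$.*

*In both cases the $R$-matrix is an invariant bicharacter satisfying $R_{21}=R^{-1}$.*

**Proof.** 1. The maps $R^J\circ P=JPJ^{-1}$ are morphisms of representations, and the faithful tensor functor $\omega_J$ takes them to the flip. So they form a symmetry for which $\omega_J$ is a symmetric fiber functor. Apply Tannakian reconstruction [DM, Theorem 2.11].

2. By Lemma 2.1, the composite of $\Phi$ with the forgetful functor of $\mathrm{Rep}(H)$ is isomorphic to some $\omega_F$. Its group of tensor automorphisms is both $H$ and $G^F$. The pulled back symmetry is $FPF^{-1}$.

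The last assertion restates the axioms of a symmetry. ∎

### 2.2. The Support of an $R$-matrix

The next lemma adapts an argument from [EG1, Section 3] and [EG2, Section 4].

**Lemma 2.4.** *Let $R$ be an invariant bicharacter for $G$ with $R_{21}=R^{-1}$. There is a unique subgroup $A$, called the support of $R$, such that $R$ is a nondegenerate bicharacter for $A$. It is normal and commutative.*

**Proof.** As a bilinear form on $\mathcal O(G)$, $R$ satisfies
$$R(ab,c)=R(a,c_1)R(b,c_2),\qquad R(a,bc)=R(a_1,b)R(a_2,c). \tag{4}$$
It also satisfies $R(a,1)=\varepsilon(a)$ and $R(b,a)=R^{-1}(a,b)=R(\iota a,b)=R(a,\iota b)$, where $\iota$ is the antipode. So the left and right radicals of $R$ coincide and form a Hopf ideal $I$. Put $A:=\mathrm{Spec}(\mathcal O(G)/I)$.

Since $bc=cb$, the second identity in (4) shows that $\mathcal O(A)$ is cocommutative. Conjugation by $g\in G(S)$ preserves $R$, and hence preserves its radical $S\otimes I$. So $A$ is normal. ∎

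### 2.3. Twists for Commutative Group Schemes

Let $k$ be algebraically closed and $A$ commutative. The algebra $k[A\times A]$ is commutative, so bicharacters are twists and products of twists are twists.

Write $A=D\times U$, with $D$ diagonalizable and $U$ unipotent, and let $\Gamma$ be the character group of $D$. Then $k[D\times D]$ is the algebra of functions on $\Gamma\times\Gamma$, and
$$k[A\times A]=\prod_{\Gamma\times\Gamma}k[U\times U].$$

Let $R$ be a bicharacter with $R_{21}=R^{-1}$. Let $R_s\in k[D\times D]$ be its image under the projection $A\to D$, and put $R_u:=R/R_s$. These are bicharacters with the same skew-symmetry. On each representation they are the Jordan components of $R$, hence polynomials in $R$.

If $\operatorname{char}k\ne2$, the binomial series defines the unique unipotent square root $R_u^{1/2}$. By uniqueness it is again a skew-symmetric bicharacter. On each representation it too is a polynomial in $R$.

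Consequently, if $A$ is normal in $G$ and $R$ is $G$-invariant, then $R_s$, $R_u$ and $R_u^{1/2}$ are $G$-invariant.

**Lemma 2.5.** *A bicharacter $R$ for $A$ is alternating if and only if $R=R^J$ for a twist $J$ for $A$. If $\operatorname{char}k\ne2$, this holds if and only if $R_{21}=R^{-1}$ and $R(\chi,\chi)=1$ for all $\chi\in\Gamma$.*

**Proof.** Clearly $R^J$ is alternating, and an alternating $R$ satisfies the last two conditions.

Assume those two conditions, with $\operatorname{char}k\ne2$. Then $R_s\in\mathrm{Hom}(\Lambda^2\Gamma,k^\times)$. By the universal coefficient theorem, $R_s=R^{J_s}$ for a $2$-cocycle $J_s$ of $\Gamma$. Take $J=J_sR_u^{1/2}$.

Now let $\operatorname{char}k=2$ and $R=ff_{21}^{-1}$. Equip $\mathrm{Rep}(A)$ with the symmetry $c=R\circ P=fPf^{-1}$. We use the case $p=2$ of [CEO, Theorem 1.1]. It says that a pre-Tannakian category over $k$ has a symmetric fiber functor to $\mathrm{Vec}$ if the lengths of tensor powers grow at most exponentially and the functor
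$$W\mapsto \ker(1+c_{W,W})/\mathrm{im}(1+c_{W,W})$$
is exact.

The growth condition is clear. The element $f$ identifies the displayed functor with the one defined by $P$. That functor is the usual Frobenius twist, which is exact. So $(\mathrm{Rep}(A),c)$ is the representation category of an affine group scheme, and Lemma 2.3(2) provides $J$. ∎

**Remark 2.6.** The simpler criterion fails in characteristic $2$. Take $A=\alpha_2$, so that $k[A]=k[\xi]/(\xi^2)$, and take $R=1+\xi\otimes\xi$, the $R$-matrix studied in [Ve]. It is nondegenerate and skew-symmetric, and $R(x,x)=1$ for every point $x$ of $A^\vee$. But $f=Rf_{21}$ forces $f$ to have zero constant term, so $R$ is not alternating.

## 3. Proof of Theorem 1.3

We first describe $G^J$ in terms of extensions. In the following proposition $k$ is arbitrary.

**Proposition 3.1.** *Let $A\subset G$ be normal and commutative, put $K=G/A$, and let $R\in k[A\times A]$ be $G$-invariant. Let $J,J'$ be twists for $A$ over $S$ with $R^J=R^{J'}=R$.*

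1. *An element $x\in S[G]^\times$ lies in $\mathrm{Iso}_G(J,J')$ if and only if locally $x=zg$, with $g\in G(S)$, $z\in S[A]^\times$ and $dz=J/g(J')$. For every $g$, such a $z$ exists locally.*
2. *If $J$ is defined over $k$, then $E_J=(K\ltimes A)^J$ is an extension of $K$ by $A$, and $G^J$ is the Baer sum of $E_J$ and $G$.*

**Proof.** 1. For $x=zg$, equation (2) reads $\Delta(z)g(J')=J(z\otimes z)$, that is, $dz=J/g(J')$. This proves the "if" part. Since $R^{g(J')}=g(R)=R$, Lemma 2.2 applied to $A$ shows that $z$ exists locally.

Conversely, let $x$ satisfy (2). The twists $J,J'$ map to $1$ in $S[K\times K]$, so the image of $x$ in $S[K]$ is grouplike. Locally it lifts to some $g\in G(S)$. Then $z:=xg^{-1}$ maps to $1$ in $S[K]$ and satisfies
$$\Delta(z)g(J')=J(z\otimes z).$$
Project the first tensor factor of this equation to $S[K]$. We obtain $z(ab)=\varepsilon(a)z(b)$ for $a\in\mathcal O(K)$ and $b\in\mathcal O(G)$.

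The augmentation ideal of $\mathcal O(K)$ generates the ideal of $A$ in $\mathcal O(G)$. Hence $z\in S[A]$. As in Lemma 2.2, $z$ is automatically invertible in $S[A]$.

2. Apply part 1 to $K\ltimes A$. The points of $(K\ltimes A)^J$ are uniquely of the form $z\kappa$ with $(z,\kappa)\in E_J$. The projection $E_J\to K$ is locally surjective, and its kernel is $\{z:dz=1\}=A$.

By part 1 for $G$, the homomorphism
$$E_J\times_KG\to G^J,\qquad((z,\kappa),g)\mapsto zg,$$
is locally surjective. Its kernel consists of the pairs $((a,1),a^{-1})$ with $a\in A$. ∎

Let $k$ be algebraically closed for the rest of the section. Proposition 3.1 shows that $G_R\cong G^J$. So $G_R$ is independent of $J$ by Lemma 2.2, and it is isocategorical to $G$ by Lemma 2.3(1). This proves part 1 of the theorem.

Part 2 follows from Lemma 2.3(2) and the next proposition.

**Proposition 3.2.** *Let $F$ be a twist for $G$ such that $R:=R^F$ is invariant, and let $A$ be the support of $R$. Then $R=R^J$ for a twist $J$ for $A$, and $G^F\cong G_R$.*

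**Proof.** Put $H=G^F$, $K=G/A$ and $c=R\circ P$. Let $\Phi:(\mathrm{Rep}(G),c)\to\mathrm{Rep}(H)$ be the symmetric equivalence of Lemma 2.3(1). We extend it to infinite dimensional representations.

We have $c_{W,W'}=P$ whenever $A$ acts trivially on $W$ or on $W'$. In particular $c=P$ on $\mathrm{Rep}(K)$. The image $\Phi(\mathrm{Rep}(K))$ is a full rigid tensor subcategory closed under subquotients. So it equals $\mathrm{Rep}(K')$ for a quotient $K'=H/A'$. By (T), the symmetric equivalence $\mathrm{Rep}(K)\to\mathrm{Rep}(K')$ is induced by an isomorphism of groups. Thus $\Phi$ takes the algebra $\mathcal O(K)$ to an algebra isomorphic to $\mathcal O(K')$.

It follows that $\Phi$ induces a symmetric tensor equivalence from $G$-equivariant $\mathcal O(K)$-modules to $H$-equivariant $\mathcal O(K')$-modules. Tensor products here are taken over $\mathcal O(K)$ and $\mathcal O(K')$. The tensor product over $\mathcal O(K)$ is the usual one, because $c=P$ when one factor is $\mathcal O(K)$.

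By descent along $G\to K$, taking the fiber at the identity is a tensor equivalence from the first category to the category of all representations of $A$. The map from a module to its fiber is $A$-equivariant, and $R\in k[A\times A]$. So this equivalence takes the symmetry induced by $c$ to $R\circ P$. In the same way, the second category is that of all representations of $A'$, with its standard symmetry.

Restricting to objects of finite length, we get a symmetric equivalence
$$(\mathrm{Rep}(A),R\circ P)\to\mathrm{Rep}(A').$$
Lemma 2.3(2) gives a twist $J$ for $A$ with $R^J=R$. Regarding $J$ as a twist for $G$, we get $G^F\cong G^J\cong G_R$ from Lemma 2.2. ∎

For part 3 we need one more fact.

**Lemma 3.3.** *Let $U$ be a commutative unipotent group scheme of finite type in characteristic $2$. There is an $m$ such that $y^{2^m}=0$ for all $y$ in the augmentation ideal of $k[U]$.*

**Proof.** Embed $U$ in the unitriangular matrices on a space $W$, and choose $2^m\ge\dim W$. The image $\Lambda$ of $k[U]$ in $\mathrm{End}(W)$ is a commutative local algebra, and all elements of its maximal ideal have zero $2^m$-th power. Since squaring is additive, the same is true of $\Lambda^{\otimes n}$. So $y^{2^m}$ kills every $W^{\otimes n}$. The matrix coefficients of these representations span $\mathcal O(U)$. ∎

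**Proof of part 3.** Start with $G^J$, where $J$ is a twist for $A$ and $R=R^J$. Let $\sigma$ be a $G$-invariant bicharacter for $A$ with $\sigma_{21}=\sigma^{-1}$. It commutes with $J$ and with every $\Delta(x)$, so
$$G^{J\sigma^{-1}}=G^J,\qquad R^{J\sigma^{-1}}=R\sigma^{-2}.$$
By Proposition 3.2, we may therefore replace $R$ by $R\sigma^{-2}$, and $A$ by the support of $R\sigma^{-2}$.

If $\operatorname{char}k\ne2$, take $\sigma=R_u^{1/2}$. This replaces $R$ by $R_s$, whose support is diagonalizable.

Now let $G$ be of finite type, in any characteristic. Let $D_1$ be the support of $R_s$, and let $\Gamma_1$ be its character group, which is finitely generated. The group $G$ acts on $D_1$ through $\pi_0(G)$. So the invariant skew-symmetric bicharacters for $D_1$ form a group $\mathrm{Hom}(M,k^\times)$, where $M$ is a quotient of $\Gamma_1\otimes\Gamma_1$. This group is the product of a divisible group and a finite group. Each of its elements is therefore a square times an element of $2$-power order. Hence we may assume that $R_s$ has $2$-power order.

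In characteristic $2$, the element $R_u$ also has $2$-power order, by Lemma 3.3 applied to $U\times U$. In other characteristics we have already arranged that $R_u=1$. So we may assume that $R$ is nondegenerate on $A$ and that $R^{2^m}=1$ for some $m$.

By (4), $R^{2^m}(a,b)=R([2^m]^*a,b)$, where $[2^m]$ is the $2^m$-th power map of $A$. Nondegeneracy now shows that $A$ is killed by $2^m$. Writing $A=D\times U$, we see that the character group $\Gamma$ of $D$ is a finite $2$-group. This finishes the proof if $\operatorname{char}k\ne2$.

In characteristic $2$, Lemma 3.3 shows that every element of $k[A]=\prod_\Gamma k[U]$ is algebraic over $k$. The map $a\mapsto R(a,\cdot)$ embeds the finitely generated algebra $\mathcal O(A)$ in $k[A]$. Hence $A$ is finite. The order of a finite unipotent group scheme in characteristic $2$ is a power of $2$, and we are done. ∎

## 4. Proof of Theorem 1.2

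Let $\operatorname{char}k=2$. We have $\mathcal O(N)=\mathrm{Sym}(V)/(v^2:v\in V)$, with $V$ primitive. Fix a basis $v_i$ of $V$, with dual basis $\xi_i\in V^*=\mathrm{Lie}(N)$. The $\xi_i$ are primitive elements of $k[N]$ with square zero.

For a bilinear form $\gamma$ on $S\otimes V$, set
$$e(\gamma):=\prod_{i,j}\bigl(1+\gamma(v_i,v_j)\,\xi_i\otimes\xi_j\bigr).$$
Each factor is a bicharacter, and $e(\gamma)$ restricts to $\gamma$ on $V\times V$. By (4), a bicharacter is determined by this restriction. Hence $e$ is a $\mathrm{GL}(V)$-equivariant isomorphism from the group of bilinear forms to the group of bicharacters for $N$.

**The odd orthogonal group.** Choose a bilinear form $\beta$ such that $\beta+\beta^t$ is the symplectic form and $q(v):=\beta(v,v)$ is a split quadratic form. Put $J:=e(\beta)$. Then $R^J=e(\beta+\beta^t)$ is $\mathrm{Sp}(V)$-invariant. By Lemma 2.3 and Proposition 3.1, the group $\mathrm{Sp}(V)\ltimes N$ is isocategorical to $E_J$. So part 1 follows from the next proposition.

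**Proposition 4.1.** *Restricting $z$ to $V$ identifies $E_J$ with the subgroup*
$$\{(\xi,g):\ \xi(v)^2=q(v)+q(g^{-1}v)\ \text{ for all }v\in V\} \tag{5}$$
*of $\mathrm{Sp}(V)\ltimes V^*$. This subgroup is isomorphic to $\mathrm{SO}_{2n+1}$.*

**Proof.** For $g\in\mathrm{Sp}(V)(S)$ we have $J/g(J)=e(\gamma)$, where $\gamma=\beta+g\beta$ is symmetric. The solutions of $dz=e(\gamma)$ are the points of the commutative algebra (3) attached to the pair $(e(\gamma),1)$. In this algebra $v*w=vw+\gamma(v,w)$ for $v,w\in V$, and in general $a*b$ equals $ab$ plus terms of lower degree. So the natural map to it from
$$S[v_1,\dots,v_{2n}]/(v_i^2-\gamma(v_i,v_i))$$
is surjective. It is bijective because both sides are free of rank $2^{2n}$.

Thus $z$ is determined by $\xi:=z|_V$, which is subject only to
$$\xi(v)^2=\gamma(v,v)=q(v)+q(g^{-1}v).$$
Since $V$ is primitive, $z\,g(z')$ restricts to $\xi+g\xi'$. This proves the first assertion.

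Consider the quadratic form $Q(v,t):=q(v)+t^2$ on $V\oplus k$. An isometry of $Q$ preserves the radical $0\oplus k$ of the polar form and induces a symplectic transformation of $V$. So it acts on the radical by its determinant. Hence $\mathrm{SO}(Q)$ consists of the isometries of the form
$$(v,t)\mapsto(gv,\ t+\xi(gv)).$$
Such a map preserves $Q$ exactly when (5) holds, and composition corresponds to the product in $\mathrm{Sp}(V)\ltimes V^*$. ∎

The resulting extension $1\to N\to\mathrm{SO}_{2n+1}\to\mathrm{Sp}_{2n}\to1$ is the classical special isogeny; see [PY, Section 2].

**The groups of order 8.** Take $n=1$ and $q(xv_1+yv_2)=xy$. Write $\xi=(b,c)$, where $b=\xi(v_1)$ and $c=\xi(v_2)$. Let $\mathbb G_a\subset\mathrm{Sp}(V)$ act by $a\cdot(b,c)=(b,c+ab)$. By (5), the preimage of $\mathbb G_a$ in $E_J$ is
$$E=\{(a,b,c):\ b^2=0,\ c^2=a\}.$$
Restrict further to $\alpha_2\subset\mathbb G_a$. We find that $\alpha_2\ltimes N$ is isocategorical to the preimage of $\alpha_2$ in $E$. The two coordinate rings are
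$$k[a,b,c]/(a^2,b^2,c^2)\qquad\text{and}\qquad k[b,c]/(b^2,c^4).$$
They are not isomorphic, which proves part 2.

**The smooth unipotent groups.** Let $B=\mathbb G_a\ltimes V^*$ be the Heisenberg group, with law
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
Let $\tilde B$ be the group given by the same formula over the ring $W_2$ of Witt vectors of length $2$. The reduction map $\rho:\tilde B\to B$ has kernel $\mathbb G_a^3$. Define endomorphisms of $B$ by
$$\psi_0(a,b,c)=(a^2,b^2,c^2),\qquad\psi_1(a,b,c)=(a^2,b^2,c^2+a),$$
and put
$$B_i:=\{(x,y)\in B\times\tilde B:\ \psi_i(x)=\rho(y)\},\qquad i=0,1.$$
Each $B_i$ is an extension of $B$ by $\mathbb G_a^3$. So it is smooth, connected and unipotent, of dimension $6$.

The subgroup $N\times1$ is normal in $B_0$, and $B_0$ acts on it through the coordinate $a$. Consider the map $E\times_{\mathbb G_a}B_0\to B_1$ given by
$$\bigl((a,b_0,c_0),\,((a,b,c),y)\bigr)\mapsto\bigl((a,b+b_0,c+c_0),y\bigr).$$
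It lands in $B_1$ because $b_0^2=0$ and $c_0^2=a$. It is a locally surjective homomorphism whose kernel is the antidiagonal copy of $N$. By Proposition 3.1, $B_1\cong B_0^J$. So $B_0$ and $B_1$ are isocategorical.

We distinguish them by the squaring operation in their restricted Lie algebras. In $\mathrm{Lie}(B)$ we have
$$(\lambda\partial_a+\mu\partial_b+\nu\partial_c)^{[2]}=\lambda\mu\,\partial_c.$$
Since $d\psi_0=0$, we have $\mathrm{Lie}(B_0)=\mathrm{Lie}(B)\times\mathrm{Lie}(\mathbb G_a^3)$. So the squares in $\mathrm{Lie}(B_0)$ span a line.

The central subgroup $W_2\subset\tilde B$, with Witt coordinates $(t_0,t_1)$, has the invariant vector field $\eta=\partial_{t_0}+t_0\partial_{t_1}$. It satisfies $d\rho(\eta)=\partial_c$ and $\eta^{[2]}=\partial_{t_1}\neq0$. Since $d\psi_1(\partial_a)=\partial_c$ and $d\psi_1(\partial_b)=0$, both $(\partial_a,\eta)$ and $(\partial_a+\partial_b,\eta)$ lie in $\mathrm{Lie}(B_1)$. Their squares $(0,\eta^{[2]})$ and $(\partial_c,\eta^{[2]})$ are linearly independent. Hence $B_0\not\cong B_1$, and Theorem 1.2 is proved. ∎

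## 5. Proof of Theorem 1.4

Write $H\cong G_R\cong G^J$, with $A$ chosen as in Theorem 1.3(3), and put $K=G/A$.

### 5.1. Identity Components and Rational Points

Let $\operatorname{char}k\ne2$, so that $A$ is diagonalizable. The connected group $K^0$ acts trivially on $A$, and hence fixes $J$. By Proposition 3.1, the preimages of $K^0$ in $G$ and in $G^J$ are the same subgroup of $S\mapsto S[G]^\times$. Thus $G^0\cong H^0$. If $G$ is connected, then $K=K^0$ and $H\cong G$. This proves part 1.

Let $\operatorname{char}k=2$, so that $A$ is finite of $2$-power order. Write $A=A_m\times A_e\times A_l$, where $A_m$ is diagonalizable, $A_e$ is étale, and $A_l$ is connected with connected dual. This decomposition is preserved by $K(k)$.

There are no nonzero homomorphisms between groups of different types, and Cartier duality exchanges the first two types. So
$$R=R_1(R_1)_{21}^{-1}R_l,$$
where $R_1\in k[A_m\times A_e]$ and $R_l\in k[A_l\times A_l]$ are $K(k)$-invariant bicharacters. The bicharacter $R_l$ is alternating, being a projection of $R$. So we may take $J=R_1J_l$, with $J_l$ a twist for $A_l$.

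For $\kappa\in K(k)$ we have $J/\kappa(J)=J_l/\kappa(J_l)$. The solutions of $dz=J_l/\kappa(J_l)$ for the group $A_l$ form an $A_l$-torsor. Since $A_l(k)=1$, this torsor has exactly one $k$-point $z(\kappa)$. By uniqueness, $\kappa\mapsto(z(\kappa),\kappa)$ is a homomorphism $K(k)\to E_J(k)$.

Therefore $g\mapsto z(\bar g)g$, where $\bar g$ is the image of $g$ in $K$, is a homomorphism $G(k)\to G^J(k)$. It induces the identity on $A(k)$ and on $K(k)$, so it is an isomorphism. This proves part 2.

### 5.2. Reductive Groups

Let $\operatorname{char}k=2$. Put $G_i=\mathrm{SO}_{2n_i+1}$, let $N_i$ be the kernel of $G_i\to\mathrm{Sp}(V_i)$, and let $N=\prod_iN_i$. The following lemma is known [PY, Va]; we include a short proof.

**Lemma 5.1.** *Every finite normal unipotent subgroup of $G$ lies in $N$.*

**Proof.** The group $G/N=G_0\times\prod_i\mathrm{Sp}_{2n_i}$ has no odd orthogonal direct factor. So it suffices to show that a connected reductive group with a finite normal unipotent subgroup $U\ne1$ has such a factor.

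Let $T$ be a maximal torus. The group $U(k)$ is central and unipotent, hence trivial. So $\mathrm{Lie}(U)\ne0$. This Lie algebra is stable under conjugation and meets $\mathrm{Lie}(T)$ trivially. It therefore contains a pair of opposite root spaces $\mathfrak g_{\pm\alpha}$, whose bracket must vanish. That is, $\alpha^\vee\in2X_*(T)$.

Then all roots pair evenly with $\alpha^\vee$, so $\alpha$ is a short root in a component of type $B_n$, $n\ge1$. The halves of the coroots of its short roots lie in $X_*(T)$ and span the coweight lattice of that component. Hence the root datum of $\mathrm{SO}_{2n+1}$ splits off as a direct summand. ∎

Write the finite group $A$ as $D\times U$. Both factors are stable under $G(k)$, so they are normal, since $G$ is smooth. Thus $D$ is central and $U\subset N$.

Regard $R$ as a homomorphism $\Gamma\times N^\vee\to D\times N$. Its component $\Gamma\to N$ is trivial because $N(k)=1$. By skew-symmetry, so is the component $N^\vee\to D$. Hence $R=R_D\,e(\gamma)$, where $R_D$ is an alternating bicharacter for $D$ and $\gamma$ is a $G$-invariant bilinear form on $\bigoplus_iV_i$.

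The $V_i$ are pairwise nonisomorphic self-dual simple $G$-modules. So $\gamma=\sum_i\lambda_i(\beta_i+\beta_i^t)$ for some $\lambda_i\in k$, with $\beta_i$ as in Section 4. By Lemma 2.2 we may take
$$J=J_D\prod_ie(\lambda_i\beta_i),$$
with $J_D$ a twist for $D$. The factor $J_D$ is central and does not affect $G^J$. Therefore
$$H\cong G_0\times\prod_iG_i^{\,e(\lambda_i\beta_i)}.$$

Multiplying the elements $z$ shows that $E_{JJ'}$ is the Baer sum of $E_J$ and $E_{J'}$. Since $G_i=E_{e(\beta_i)}$, we get
$$G_i^{\,e(\lambda_i\beta_i)}\cong E_{e((1+\lambda_i)\beta_i)}.$$
For $\lambda_i=1$ this is $\mathrm{Sp}(V_i)\ltimes N_i$. For $\lambda_i\ne1$, the automorphism of $\mathrm{Sp}(V_i)\ltimes N_i$ that scales $N_i$ by $\sqrt{1+\lambda_i}$ takes $e(\beta_i)$ to $e((1+\lambda_i)\beta_i)$. So in this case the group is isomorphic to $G_i$.

Thus $H$ is on the stated list. Every group on the list is obtained by choosing $\lambda_i\in\{0,1\}$. This proves part 3.

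### 5.3. Finite Group Schemes

Let $G$ have order $n$. To show that $H\cong G$, it suffices to split the extension $E_J$.

*Suppose that $\operatorname{char}k\ne2$ and $64\nmid n$.* Then $A$ is an ordinary abelian $2$-group, and $R$ is a nondegenerate alternating form on $\Gamma=A^\vee$. So $|A|$ is a square. Let $K_0$ be the image of $K$ in $\mathrm{Aut}(A)$.

If $|A|\le4$, then $K_0\subset\mathrm{GL}_2(\mathbb F_2)$. Otherwise $16$ divides $|A|$, and so $4\nmid|K|$. In either case, a Sylow $2$-subgroup of $K_0$ has order at most $2$.

The extension $E_J$ is pulled back from the corresponding extension of $K_0$. Restriction to a Sylow $2$-subgroup is injective on $H^2(K_0,A)$. So it suffices to lift an involution $\tau\in K_0$ to an involution.

Take any lift $(z,\tau)$. Its square is $a:=z\,\tau(z)\in A$. If $\chi\in\Gamma$ and $\tau\chi=-\chi$, then
$$\chi(a)=z(\chi)z(-\chi)=dz(\chi,-\chi)^{-1}=\frac{J(-\chi,\chi)}{J(\chi,-\chi)}=R(-\chi,\chi)=1.$$
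So $a$ annihilates the kernel of $1+\tau$ on $\Gamma$. By duality, $a=a'\tau(a')$ for some $a'\in A$. Then $(z/a',\tau)$ is an involution, as required.

*Suppose that $\operatorname{char}k=2$ and $8\nmid n$.* If $|A|\le2$, every twist for $A$ has the form $1+\lambda\, y\otimes y$, with $y$ in the augmentation ideal. So $R=1$, and hence $A=1$.

If $|A|=4$, then $K$ has odd order, so it is an ordinary finite group. The surjection $E_J(k)\to K(k)$ has a $2$-group as its kernel. It splits by the Schur–Zassenhaus theorem, and this splits $E_J$.

*It remains to give examples.* By [IK, Theorem 4.6], there are nonisomorphic groups $G,H$ of order $64$ which are isocategorical over $\mathbb C$. By [EG1, Remark 3.8 and Theorem 3.10], they are isocategorical over every algebraically closed field of characteristic $\ne2$. Then $G\times\mathbb Z/m$ and $H\times\mathbb Z/m$ are isocategorical. They are nonisomorphic by the Krull–Schmidt theorem.

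In characteristic $2$, multiply the two group schemes of Theorem 1.2(2) by $\mathbb Z/m$. The products have nonisomorphic identity components. Theorem 1.4 is proved. ∎

## 6. Arbitrary Ground Fields

Let $k$ be any field, with algebraic closure $\Omega$. Let $p_1,p_2:\Omega\to\Omega\otimes_k\Omega$ and $p_{ij}:\Omega^{\otimes2}\to\Omega^{\otimes3}$ be the usual maps.

Consider a normal commutative subgroup $A\subset G$ and a $G$-invariant nondegenerate bicharacter $R$ for $A$, both defined over $k$. Assume that $R$ is alternating over $\Omega$, and choose a twist $J$ for $A$ over $\Omega$ with $R^J=R$. We do not assume that $J$ is defined over $k$.

Call $x\in(\Omega\otimes_k\Omega)[G]^\times$ a *descent element* if it satisfies two conditions:

1. Locally $x=zg$, where $g$ is a point of $G$ and $z$ is a unit of the group algebra of $A$ with $dz=p_1(J)/g(p_2(J))$.
2. $p_{13}(x)=p_{12}(x)\,p_{23}(x)$.

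By Proposition 3.1, the first condition says that $x\in\mathrm{Iso}_G(p_1(J),p_2(J))$. So conjugation by $x$ is a descent datum on the $\Omega$-group $G^J\cong(G_\Omega)_R$. Let $G_{J,x}$ be the $k$-form it defines.

**Theorem 6.1.** *Let $G$ be an affine group scheme over any field $k$. Up to isomorphism, the affine group schemes isocategorical to $G$ are exactly the groups $G_{J,x}$.*

**Proof.** Let $H$ be isocategorical to $G$. By Lemma 2.3, $H\cong G^F$ for a twist $F$ over $k$ with $R=R^F$ invariant. Let $A$ be the support of $R$; its formation commutes with field extension. By Proposition 3.2 and Lemma 2.2 over $\Omega$, there are a twist $J$ for $A$ with $R^J=R$ and a point $u\in\mathrm{Iso}_G(F,J)(\Omega)$.

Then $x:=p_1(u)^{-1}p_2(u)$ is a descent element. Conjugation by $u$ identifies $G^J$ with $(G^F)_\Omega$, and takes the descent datum defined by $x$ to the canonical one. So $H\cong G_{J,x}$.

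Conversely, let $x$ be a descent element. For $W\in\mathrm{Rep}(G)$, put
$$\omega(W):=\{w\in\Omega\otimes W:\ p_1(w)=x\,p_2(w)\}.$$
By faithfully flat descent, $\Omega\otimes\omega(W)\cong\Omega\otimes W$. So $\omega$ is exact and preserves dimensions, and Lemma 2.1 gives an isomorphism $\omega_0\cong\omega$.

The natural maps $W\cong\omega(W)\subset\Omega\otimes W$ define a unit of $\Omega[G]$, which we write as $u^{-1}$. By construction $x=p_1(u)^{-1}p_2(u)$. Since $\varepsilon(x)=1$, we have $\varepsilon(u)\in k^\times$, and we rescale so that $\varepsilon(u)=1$.

Now put $F:=\Delta(u)J(u\otimes u)^{-1}$. This is a twist, and $R^F=\Delta(u)R\Delta(u)^{-1}=R$. The equation $\Delta(x)p_2(J)=p_1(J)(x\otimes x)$ says precisely that $p_1(F)=p_2(F)$. Thus $F$ is defined over $k$. As in the first half of the proof, $G_{J,x}\cong G^F$, and this group is isocategorical to $G$ by Lemma 2.3(1). ∎

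**Remark 6.2.** If $J$ is defined over $k$, the descent elements are the $1$-cocycles with values in $G^J$. The groups $G_{J,x}$ are then the inner twists of $G^J$ by $G^J$-torsors. The case of Theorem 6.1 in which both groups are finite and constant was treated in different terms in [Ga].

## References

[CEO] K. Coulembier, P. Etingof and V. Ostrik, *On Frobenius exact symmetric tensor categories*, with an appendix by A. Kleshchev, Ann. of Math. 197 (2023); arXiv:2107.02372.

[Da] A. Davydov, *Galois algebras and monoidal functors between categories of representations of finite groups*, J. Algebra 244 (2001).

[DM] P. Deligne and J. Milne, *Tannakian categories*, in Lecture Notes in Math. 900, Springer, 1982.

[EG1] P. Etingof and S. Gelaki, *Isocategorical groups*, Internat. Math. Res. Notices (2001); arXiv:math/0007196.

[EG2] P. Etingof and S. Gelaki, *Invariant Hopf 2-cocycles for affine algebraic groups*, arXiv:1707.08672.

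[Ga] C. Galindo, *Isocategorical groups and their Weil representations*, Trans. Amer. Math. Soc. 369 (2017); arXiv:1407.7014.

[Ge] S. Gelaki, *Module categories over affine group schemes*, Quantum Topol. 6 (2015); arXiv:1209.1155.

[GM] I. Goyvaerts and E. Meir, *The Witt group of a braided monoidal category*, arXiv:1412.3417.

[IK] M. Izumi and H. Kosaki, *On a subfactor analogue of the second cohomology*, Rev. Math. Phys. 14 (2002).

[NT] S. Neshveyev and L. Tuset, *On second cohomology of duals of compact groups*, Internat. J. Math. 22 (2011).

[PY] G. Prasad and J.-K. Yu, *On quasi-reductive group schemes*, J. Algebraic Geom. 15 (2006); arXiv:math/0405381.

[Sa] S. Sato, *Complete isocategorical classification of groups of order 64 via GAP*, arXiv:2604.17462.

[Va] A. Vasiu, *Normal, unipotent subgroup schemes of reductive groups*, C. R. Math. Acad. Sci. Paris 341 (2005).

[Ve] S. Venkatesh, *Hilbert basis theorem and finite generation of invariants in symmetric tensor categories in positive characteristic*, Int. Math. Res. Not. (2016).

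[Wa] W. Waterhouse, *Introduction to Affine Group Schemes*, Graduate Texts in Math. 66, Springer, 1979.

[Wi] M. Wibmer, *A remark on torsors for affine group schemes*, arXiv:2203.16115.
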